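\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\fd{\mathfrak{d}}
\def\wt{\operatorname{wt}}
\def\Sym{\operatorname{Sym}}
\def\Res{\operatorname{Res}}

\title{The Kurosh problem for vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A vertex algebra $V$ (Borcherds \cite{bor}, Frenkel-Lepowsky-Meurman
\cite{flm}) can be of finite type in two senses. It is {\em finitely
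generated} if finitely many vectors generate it under all the products
$a_{(n)}b$, and {\em strongly finitely generated} if the products with
$n<0$ suffice. Most of the structure theory needs the second condition.
For positively graded $V$, it is equivalent to finite generation of Zhu's
commutative algebra \cite{zhu}
$$R_V=V/C_2(V),\qquad C_2(V)=\operatorname{span}\{a_{(-2)}b\}.$$
Under this condition, $V$ is $C_2$-cofinite (that is, $\dim R_V<\infty$)
exactly when its associated variety $X_V=\operatorname{Specm}R_V$ is a
point (Arakawa \cite{ar}).

\medskip

One would like to know whether finite generation is enough for this
criterion. This is the vertex algebra form of the Kurosh problem, which
Golod \cite{golod} settled for associative algebras. For a finitely
generated, positively graded $V$, it has an absolute and a relative version:
\begin{equation}\label{eabs}
\parbox{4in}{If every element of positive weight in $R_V$ is nilpotent,
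is $V$ $C_2$-cofinite?}
\end{equation}
\begin{equation}\label{erel}
\parbox{4in}{If $R_V$ is finitely generated modulo its nilradical, is $V$
strongly finitely generated?}
\end{equation}
The questions bear on Zhu's conjecture that rational vertex operator
algebras are $C_2$-cofinite. Dong and Zhang \cite{dz} proved that a
rational vertex operator algebra is finitely generated. Dong, Gao, Ren and
Zhu \cite{dgrz} proved the conjecture for simple, strongly finitely
generated algebras of CFT type, by showing that $X_V$ is a point, and they
ask whether rationality implies strong finite generation. The unitary case
is settled in \cite{drxz}.

\medskip

We answer both questions in the negative. For \eqref{erel}, we construct a
simple, self-contragredient vertex operator algebra of CFT type which is
generated by six vectors of weight $2$, has associated variety $\C^4$, and
is not strongly finitely generated (Theorem \ref{tsimple}). For
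\eqref{eabs}, we construct finitely generated vertex algebras for which
$R_V$ is infinite-dimensional although its augmentation ideal is nilpotent
(Theorem \ref{tnil}). Thus even a bound on the index of nilpotence does not
help, in contrast with the associative case.

\medskip

The results have a limit which should be stated at once. Our
counterexamples to \eqref{eabs} are not simple. They can be chosen to have
finite-dimensional weight spaces, or to have a conformal vector, but we do
not obtain both together. Question \eqref{eabs} for vertex operator
algebras in the strict sense remains open, and so does Zhu's conjecture.

\medskip

Finitely generated vertex algebras which are not strongly finitely
generated are well known. Linshaw's algebra $\mathcal{W}(c,\lambda)$
\cite{lin} is one, but it has infinitely many free even generators, so its
associated variety is infinite-dimensional. Roitman \cite{roit} used
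correlation functions to construct simple vertex algebras from a prescribed
commutative algebra in weight $2$. Our first construction also starts from
a correlation function, and it combines two known ideas. One is the
restriction of a field in several variables to a line (cf. \cite{bn}),
which produces an infinite tower of fields. The other is the use of a
projective connection to make M\"obius covariant formulas independent of
the coordinate (cf. \cite{fbz}). The even generators which result are those
of two copies of the algebra $W(2,2)$ of Zhang and Dong \cite{zd}. Our
second construction rests on the theorem of Adamovi\'c and Milas \cite{am}
that the algebra $\mathcal{W}_{2,3}$ of \cite{fgst} is $C_2$-cofinite.

\medskip

Section \ref{s2} builds a vertex superalgebra from a two-point function.
Section \ref{s3} states and proves the two main theorems, and Section
\ref{s4} makes the examples explicit. Standard facts used along the way
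are collected in the Appendix (Section \ref{sapp}).

\section{Projective connections and a fermion in two variables}
\label{s2}

We work over $\C$. We write $Y(a,z)=\sum a_{(n)}z^{-n-1}$, and denote the
vacuum by $\one$ and the translation operator by $\partial$. A graded
vertex superalgebra is {\em positively graded} if its weights lie in
$\frac12\Z_{\geq0}$ and its weight $0$ part is $\C\one$. A vertex operator
algebra has a conformal vector, integral weights and finite-dimensional
weight spaces. It is of {\em CFT type} if it is positively graded.

Let $\mathfrak{w}$ be the Lie algebra of symbols $L_f$, linear in
$f\in\C[t]$, with $[L_f,L_g]=L_{f'g-fg'}$. For $f=t^{n+1}$, $n\geq-1$, we
write $L_n$ in place of $L_f$. Let
$$\cP=\C[S,\partial S,\partial^2S,\dots],\qquad
S(z)=e^{z\partial}S\in\cP[[z]].$$
The transformation law of a projective connection,
\begin{equation}\label{econn}
L_fS(z)=f(z)S'(z)+2f'(z)S(z)-\tfrac12f'''(z),
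\end{equation}
defines an action of $\mathfrak{w}$ on $\cP$ by derivations, with
$L_{-1}=\partial$.

Let $y_0=1+O(z^2)$ and $y_1=z+O(z^2)$ be the indicated solutions of
$y''=S(z)y$ in $\cP[[z]]$, and put
$$K(z,w)=y_1(z)y_0(w)-y_0(z)y_1(w)=-K(w,z).$$
The Wronskian of $y_0,y_1$ is $1$, and $\partial_z^2K=S(z)K$ vanishes at
$z=w$. Hence
\begin{equation}\label{ediag}
K(z,w)\equiv z-w \pmod{(z-w)^3}.
\end{equation}
In particular, $K$ is invertible in $\cP[[z,w]][(z-w)^{-1}]$.

\begin{lemma}\label{lK}
For $f\in\C[t]$ and $r\in\Z$,
$$L_fK^{-r}=\bigl(f(z)\partial_z+\tfrac r2f'(z)
+f(w)\partial_w+\tfrac r2f'(w)\bigr)K^{-r}.$$
\end{lemma}

\Proof
By the Leibniz rule we may assume $r=-1$. Put
$D_z=f(z)\partial_z-\frac12f'(z)$. If $y''=S(z)y$, then differentiating
twice gives
$$(\partial_z^2-S(z))D_zy=(L_fS(z))\,y.$$
Applying $L_f$ to $\partial_z^2K=S(z)K$ gives
$(\partial_z^2-S(z))L_fK=(L_fS(z))K$. So
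$\Delta=L_fK-D_zK-D_wK$ satisfies $\partial_z^2\Delta=S(z)\Delta$.

The operator $D_z+D_w$ preserves the ideal generated by $(z-w)^3$. It sends
$z-w$ to $f(z)-f(w)-\frac12(f'(z)+f'(w))(z-w)$, which lies in that ideal.
By \eqref{ediag}, $\Delta$ lies in the ideal too. If we expand $\Delta$ in
powers of $z-w$ over $\cP[[w]]$, the differential equation determines all
coefficients from the first two. Thus $\Delta=0$.
\qed

Now take two copies. Let $\cO=\cP\otimes\cP$, with variables
$\partial^nS_1,\partial^nS_2$, kernels $K_1,K_2$, and two commuting actions
$L^1_f,L^2_f$ of $\mathfrak{w}$. Let $M=\C[\partial_1,\partial_2]\psi$ be
the free module on a symbol $\psi$, and put
$\psi(z_1,z_2)=e^{z_1\partial_1+z_2\partial_2}\psi$. Two commuting actions
of $\mathfrak{w}$ on $M$ are given by
\begin{equation}\label{epsi}
L^i_f\psi(z_1,z_2)=\bigl(f(z_i)\partial_{z_i}+h_if'(z_i)\bigr)\psi(z_1,z_2),
\qquad h_1=\tfrac12,\quad h_2=1.
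\end{equation}
On both $\cO$ and $M$ we put $\partial=L^1_{-1}+L^2_{-1}$, and we grade by
the eigenvalues of $L^1_0+L^2_0$. Thus $S_i$ has weight $2$, and
$\partial_1^i\partial_2^j\psi$ has weight $i+j+\frac32$.

\begin{definition}\label{dG}
Let $G=K_1(z_1,w_1)^{-1}K_2(z_2,w_2)^{-2}$. The {\em two-point function} of
$u=\alpha(\partial_1,\partial_2)\psi$ and $v=\beta(\partial_1,\partial_2)\psi$
is
$$G_{u,v}(z,w)=\alpha(\partial_{z_1},\partial_{z_2})\,
\beta(\partial_{w_1},\partial_{w_2})\,G\,\big|_{z_1=z_2=z,\ w_1=w_2=w}.$$
It lies in $\cO[[z,w]][(z-w)^{-1}]$.
\end{definition}

\begin{lemma}\label{lG}
For $u,v\in M$ and $f\in\C[t]$,
\begin{equation}\label{eward}
L^i_fG_{u,v}=\sum_{j\geq0}\frac{f^{(j)}(z)}{j!}\,G_{L^i_{j-1}u,\,v}
+\sum_{j\geq0}\frac{f^{(j)}(w)}{j!}\,G_{u,\,L^i_{j-1}v},
\end{equation}
\begin{equation}\label{eskew}
G_{u,v}(z,0)=-e^{z\partial}G_{v,u}(-z,0).
\end{equation}
\end{lemma}

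\Proof
By the Leibniz rule, there are constant coefficient operators $\alpha_j$,
independent of $f$, such that
$$\alpha(\partial_{z_1},\partial_{z_2})\circ
\bigl(f(z_i)\partial_{z_i}+h_if'(z_i)\bigr)
=\sum_{j\geq0}\frac{f^{(j)}(z_i)}{j!}\,
\alpha_j(\partial_{z_1},\partial_{z_2}).$$
Take $f=t^j$, apply both sides to $\psi(z_1,z_2)$ and set $z_1=z_2=0$. By
\eqref{epsi}, we get $\alpha_j(\partial_1,\partial_2)\psi=L^i_{j-1}u$. The
same holds for $\beta$ and $v$, so \eqref{eward} follows from Lemma
\ref{lK}.

By definition, $G_{\partial u,v}=\partial_zG_{u,v}$ and
$G_{u,\partial v}=\partial_wG_{u,v}$. Taking $f=1$ in \eqref{eward} and
summing over $i$ gives $\partial G_{u,v}=(\partial_z+\partial_w)G_{u,v}$.
Therefore $G_{u,v}(z,w)=e^{w\partial}G_{u,v}(z-w,0)$. Since $G$ changes sign
when $(z_1,z_2)$ and $(w_1,w_2)$ are exchanged, we also have
$G_{u,v}(z,0)=-G_{v,u}(0,z)$. Together these give \eqref{eskew}.
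\qed

Let $\cN=\cO\oplus M$, with $\cO$ even and $M$ odd. For $u,v\in M$ and
$n\geq0$ put
\begin{equation}\label{eprod}
u_{(n)}v=\Res_z z^nG_{u,v}(z,0)\in\cO,
\end{equation}
and let all products with $n\geq0$ involving an element of $\cO$ be zero.
This makes $\cN$ a Lie conformal superalgebra. Indeed, compatibility with
$\partial$ was noted in the last proof, skew-symmetry is \eqref{eskew}, and
every term of the Jacobi identity vanishes.

Let $\mathcal{T}=\C[\partial]T_1\oplus\C[\partial]T_2$ be the direct sum of
two centerless Virasoro conformal algebras. It acts on $\cN$ by
$(T_i)_{(m)}=L^i_{m-1}$. Formula \eqref{eward} with $f=t^m$ and $w=0$ is
the Leibniz rule \eqref{eleib} of the Appendix. We may therefore form the
Lie conformal superalgebra $\cL=\mathcal{T}\ltimes\cN$ and its enveloping
vertex superalgebra $V(\cL)$.

\begin{proposition}\label{pE}
$V(\cL)$ has a quotient $E$ in which $1\in\cO$ is the vacuum and
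$a_{(-1)}b=ab$ for $a,b\in\cO$, and which is freely generated by the even
vectors $T_1,T_2,S_1,S_2$ of weight $2$ and the odd vectors
$\partial_1^k\psi$ of weight $k+\frac32$, $k\geq0$. The vector $T_1+T_2$ is
a conformal vector of $E$, of central charge $0$.
\end{proposition}

\Proof
By Proposition \ref{ppbw}, $V(\cN)$ is a free module over $\Sym(\cO)$,
where $a\in\cO$ acts as $a_{(-1)}$. The ordered monomials without
repetition in a basis of $M$ form a basis. Let $\mathfrak{k}$ be the kernel
of the multiplication map $\Sym(\cO)\to\cO$. The subspace
$\mathfrak{k}V(\cN)$ is stable under all modes of $\cN$, because $\cO$ is
central in $\cN$.

The non-negative modes of $\cO$ vanish on $V(\cN)$, so on this space the
commutator formula gives $[L^i_n,a_{(-1)}]=(L^i_na)_{(-1)}$ for $a\in\cO$
and $n\geq-1$. Since $L^i_n$ is a derivation of $\cO$, it preserves
$\mathfrak{k}$, and hence $\mathfrak{k}V(\cN)$.

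Again by Proposition \ref{ppbw}, $V(\cL)$ is the module induced from
$V(\cN)$, regarded as a module over the Lie superalgebra spanned by the
modes of $\cN$ and the $L^i_n$, $n\geq-1$. The submodule induced from
$\mathfrak{k}V(\cN)$ is an ideal, because the translation operator is the
mode $L^1_{-1}+L^2_{-1}$. Let $E$ be the quotient. Induction is exact, so a
basis of $E$ is obtained by applying the ordered monomials in the
$L^i_{-n}$, $n\geq2$, to a basis of
$V(\cN)/\mathfrak{k}V(\cN)\cong\cO\otimes\Lambda M$. The $\partial_1^k\psi$
form a $\C[\partial]$-basis of $M$, which gives free generation. The last
assertion is checked on the generators.
\qed

Let $F$ be the vertex superalgebra of one free fermion $\chi$ of weight
$\frac12$, with $\chi_{(0)}\chi=\one$ and conformal vector
$\nu=\frac12(\partial\chi)_{(-1)}\chi$. Its even and odd parts $F^0,F^1$
are the irreducible Virasoro modules $L(\frac12,0)$ and
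$L(\frac12,\frac12)$, and $F^0$ is $C_2$-cofinite (see \cite{kw,dlm}).

\begin{lemma}\label{lsimple}
Every non-zero submodule of $E\otimes F$ contains $\one$.
\end{lemma}

\Proof
Submodules are graded by weight. So it is enough to show that every
non-zero vector of positive weight has a non-zero image under some mode
which lowers the weight.

We use an auxiliary degree. Give degree $1$ to $\mathcal{T}$, degree $0$ to
$M$ and $\chi$, and degree $-k$ to a product of $k$ of the variables
$\partial^nS_i$. In $\cL$, a product $a_{(n)}b$ is a sum of terms of degree
at most $\deg a+\deg b$. Filter $E\otimes F$ by letting the $d$-th term be
spanned by the products of modes of total degree at most $d$, applied to
$\one$. Reordering such a product does not raise its degree. Hence the
$d$-th term is spanned by the basis monomials of degree at most $d$. In
particular, the filtration is finite on each weight space.

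Put $S^i_n=(S_i)_{(n+1)}$. By \eqref{econn},
$$[L^i_m,S^i_n]=(m-n)S^i_{m+n}-\tfrac12(m^3-m)\delta_{m+n,0}.$$
On the associated graded space, only the scalar terms survive in the
brackets between modes of $T_i$, $S_i$, $M$ and $\chi$. This space is
therefore
$$\C[L^i_{-n},S^i_{-n}\mid n\geq2,\ i=1,2]\otimes\Lambda M\otimes F.$$
For $n\geq2$, the modes $S^i_n$ and $L^i_n$ act on it as non-zero multiples
of $\partial/\partial L^i_{-n}$ and $\partial/\partial S^i_{-n}$. The
$\chi_{(n)}$, $n\geq0$, act as the odd partial derivatives of $F$. For
$u\in M$ and $n\geq0$, the mode $u_{(n)}$ acts as contraction with the
functional $v\mapsto\varepsilon(u_{(n)}v)$ on $M$, where
$\varepsilon:\cO\to\C$ is the constant term.

These functionals separate the points of $M$. Indeed,
$\varepsilon(G)=(z_1-w_1)^{-1}(z_2-w_2)^{-2}$. If
$v=\beta(\partial_1,\partial_2)\psi\neq0$, then
$\beta(\partial_{w_1},\partial_{w_2})\varepsilon(G)|_{w_1=w_2=0}$ is a
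non-zero polynomial in $z_1^{-1},z_2^{-1}$ without constant term. One of
its partial derivatives (possibly of order $0$) is non-zero on the diagonal
$z_1=z_2$. So for some $u$, $\varepsilon(G_{u,v}(z,0))$ is a non-zero
element of $z^{-1}\C[z^{-1}]$.

The common kernel of all these derivations thus consists of the constants.
Applying this to the leading term of a vector of positive weight proves the
lemma.
\qed

\noindent
{\bf Comment:} The mode $(T_1)_{(0)}$ acts on $M$ as $\partial_1$. This is
how finitely many vectors produce the whole tower of free generators. The
connections $S_i$ are needed in order that $T_1$ and $T_2$ act at all.

\section{The main results}
\label{s3}

Write $E^0,E^1$ for the even and odd parts of $E$, and let
$$\cV=E^0\otimes F^0\ \oplus\ E^1\otimes F^1$$
be the even part of $E\otimes F$.

\begin{theorem}\label{tsimple}
$\cV$ is a simple, self-contragredient vertex operator algebra of CFT type
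and central charge $\frac12$, with $\cV_1=0$ and $\dim\cV_2=6$. It is
generated by $\cV_2$. The quotient of $R_\cV$ by its nilradical is the
polynomial ring $\C[T_1,T_2,S_1,S_2]$. However, $\cV$ is not strongly
finitely generated.
\end{theorem}

\Proof
By Proposition \ref{pE}, $\cV$ is a vertex operator algebra of CFT type
with conformal vector $T_1+T_2+\nu$. Also $\cV_1=0$, and $\cV_2$ has the
basis $T_1,T_2,S_1,S_2,\nu,\psi\otimes\chi$.

\medskip
{\em Simplicity.} Let $0\neq v\in\cV$. The submodule of $E\otimes F$
generated by $v$ is spanned by the vectors $a_{(n)}v$ (\cite{ll},
Proposition 4.5.6, whose proof applies to superalgebras). It contains
$\one$ by Lemma \ref{lsimple}. Discarding the terms with $a$ odd, we see
that $\one$ lies in the ideal of $\cV$ generated by $v$. So $\cV$ is
simple, and it is self-contragredient by Proposition \ref{pform}.

\medskip
{\em Generation.} The subalgebra generated by $\cV_2$ contains $\nu$, so it
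is a Virasoro submodule for the modes of $\nu$. Since $F^0$ and $F^1$ are
irreducible and not isomorphic, it has the form
$A^0\otimes F^0\oplus A^1\otimes F^1$ with $A^i\subseteq E^i$. Put
$A=A^0\oplus A^1$. If $a,b\in A$ have the same parities as
$x,y\in\{\one,\chi\}$ respectively, then
$$Y(a\otimes x,z)(b\otimes y)=\pm\,Y(a,z)b\otimes Y(x,z)y$$
has coefficients in $A\otimes F$. The coefficient of either $\one$ or
$\chi$ in $Y(x,z)y$ is a power of $z$, so $Y(a,z)b\in A((z))$. Thus $A$ is
a subalgebra of $E$. It contains $T_i$, $S_i$ and $\psi$, hence all the
$\partial_1^k\psi$. Therefore $A=E$.

\medskip
{\em Failure of strong finite generation.} Consider the $r^2$ vectors
$\partial_1^i\partial_2^j\psi$ with $0\leq i,j<r$. The ordered monomials of
even length in them give $2^{r^2-1}$ independent vectors of $\cV$ of weight
at most $2r^3$. For large $r$, this violates the bound of Proposition
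\ref{pstrong}.

\medskip
{\em The associated variety.} Let $p:R_\cV\to\C$ be an algebra
homomorphism, regarded as a functional on $\cV$. We claim that $p$ is
determined by its values on $T_1,T_2,S_1,S_2$. For a vector $e\in\cV$ which
is nilpotent in $R_\cV$, we have
\begin{equation}\label{ekill}
p(e_{(n)}v)=0\qquad(v\in\cV,\ n\leq0).
\end{equation}
This is clear for $n\leq-1$. For $n=0$ it holds because the nilradical is a
Poisson ideal, by Lemma \ref{lcomm}.

Since $F^0$ is $C_2$-cofinite, \eqref{ekill} applies to $e=\nu$. So $p$
kills $a\otimes x$ whenever $x$ has weight at least $1$. In other words,
$$p(a\otimes x)=q(a)\ell(x)\qquad(a\otimes x\in\cV),$$
where $q$ is a functional on $E$, $\ell(\one)=\ell(\chi)=1$, and $\ell$
vanishes in higher weights.

Next we show that $q(a)=0$ for $a\in E^1$. Put $e=a\otimes\chi$, and
consider the three-point function
$$\Phi(z,w)=p\bigl(Y(e,z)Y(e,w)e\bigr)\in\C((z))((w)).$$
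By Wick's theorem,
$$\ell\bigl(Y(\chi,z)Y(\chi,w)\chi\bigr)=\frac1{z-w}-\frac1z+\frac1w
=\frac{z^2-zw+w^2}{\delta},\qquad \delta=zw(z-w).$$
By locality, $\delta^NY(a,z)Y(a,w)a$ is a power series in $z,w$ for large
$N$. Hence
$$\delta^{N+1}\Phi=\pm(z^2-zw+w^2)\,q\bigl(\delta^NY(a,z)Y(a,w)a\bigr)$$
is a power series, each homogeneous component of which is divisible by
$z^2-zw+w^2$. On the other hand, the component of $\Phi$ of total degree
$0$ is
$$\sum_{k\in\Z}p\bigl(e_{(k-1)}e_{(-k-1)}e\bigr)z^{-k}w^k.$$
The terms with $k<0$ vanish, as $p$ kills $C_2(\cV)$. So do those with
$k>0$, because then
$$e_{(k-1)}e_{(-k-1)}e=e_{(-k-1)}e_{(k-1)}e
+\sum_{j\geq0}\binom{k-1}{j}(e_{(j)}e)_{(-2-j)}e\in C_2(\cV).$$
The term with $k=0$ is $p(e)^3$. Thus $z^2-zw+w^2$ divides
$p(e)^3\delta^{N+1}$, which forces $q(a)=p(e)=0$.

This holds for every $p$, so $a\otimes\chi$ is nilpotent in $R_\cV$ by
Lemma \ref{lcomm}, and \eqref{ekill} applies to it. For $a,b\in E^1$ we get
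$$z^{-1}q(Y(a,z)b)=-p\bigl(Y(a\otimes\chi,z)(b\otimes\chi)\bigr)
\in z^{-2}\C[z^{-1}].$$
Hence $q(a_{(n)}b)=0$ for $n<0$. It follows that
$$q(a_{(-1)}b)=q(a)q(b),\qquad q(a_{(n)}b)=0\quad(n\leq-2)$$
for all $a,b\in E$. Indeed, for even $a,b$ these are properties of $p$, and
for opposite parities both sides vanish. So $q$ is determined by its values
on the free generators of $E$, and it kills the odd ones. This proves the
claim.

By Proposition \ref{pstrong}, $R_{E\otimes F}$ is the free supercommutative
algebra on the free generators. Setting the odd ones to zero gives a
surjective homomorphism
$$\rho:R_\cV\to R_{E\otimes F}\to\C[T_1,T_2,S_1,S_2].$$
By the claim, every $p$ factors through $\rho$. By Lemma \ref{lcomm}, the
kernel of $\rho$ is the nilradical.
\qed

We turn to the absolute question \eqref{eabs}. Let $W=\mathcal{W}_{2,3}$.
We use the following facts from \cite{am}: $W$ is a $C_2$-cofinite vertex
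operator algebra of central charge $0$, strongly generated by its conformal
vector $\omega\neq0$ and three vectors of weight $15$. In particular, $W$
is of CFT type, $W_1=0$ and $W_2=\C\omega$.

Put $I=\bigoplus_{n\geq2}W_n$. For the invariant form of Proposition
\ref{pform} we have $(\omega,\omega)=0$, so $\omega$ lies in the radical,
which is a proper ideal. An ideal containing $\omega$ contains
$\omega_{(1)}W=I$. Hence $I$ is an ideal of $W$. Since submodules of $W$
are ideals, $I$ is generated by $\omega$ as a $W$-module.

\begin{lemma}\label{lI}
Let $N=\operatorname{span}\{a_{(-n)}b\mid a,b\in I,\ n\geq2\}$. There is a
$d$ such that $I_{>d}\subseteq N$.
\end{lemma}

\Proof
The graded space $N$ is stable under $\partial$, and
$C_2(W)=N+\partial I$. So $I/N$ is a finitely generated
$\C[\partial]$-module, and it suffices to show that it is torsion. For
$a\in I_h$ and $k\geq2$, the space $N$ contains
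$$[\omega_{(-2)},a_{(-k)}]\one=(k+2-2h)\,a_{(-k-3)}\one
+\sum_{j\geq2}\binom{-2}{j}(\omega_{(j)}a)_{(-k-2-j)}\one.$$
The vectors $\omega_{(j)}a$ in the sum lie in $I$ and have weight less than
$h$. By induction on $h$, the sum lies in $N$ for large $k$. Hence so does
$\partial^{k+2}a$.
\qed

Let $U$ be a commutative algebra with a derivation $\partial$, regarded as
a vertex algebra with $Y(u,z)v=(e^{z\partial}u)v$. Since $I\otimes U$ is an
ideal of $W\otimes U$, the space
$$B_U=\C\one\oplus(I\otimes U)$$
is a vertex subalgebra. Let $\fd_j\subseteq U$ be the span of the products
$(\partial^{j_1}u_1)\cdots(\partial^{j_r}u_r)$ with $j_s\geq0$ and
$j_1+\dots+j_r\geq j$. Thus $\fd_0=U$ and $U/\fd_1=R_U$.

\begin{lemma}\label{lder}
There is an $m$ such that $I_{>d}\otimes U+I\otimes\fd_{m^2}\subseteq C_2(B_U)$.
\end{lemma}

\Proof
The first summand lies in $C_2(B_U)$ by Lemma \ref{lI}, since
$a_{(-n)}b\otimes u=(a\otimes1)_{(-n)}(b\otimes u)$.

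For $a,b\in I$, the image of $Y(a,z)b$ in $I/I_{>d}$ is a Laurent
polynomial. We claim that the values of these polynomials at $z=1$ span
$I/I_{>d}$. Suppose a functional $g$ on $I/I_{>d}$ kills all the values.
Replacing $a$ by its derivatives, we see that $g(Y(a,z)b)$ vanishes to
infinite order at $z=1$, so it is zero. Then $g(\omega_{(1)}b)=0$ for all
$b\in I$, and $g=0$.

Let $x\in I$ be homogeneous of weight at most $d$. By the claim,
$x\equiv\sum_sY(a_s,1)b_s$ for finitely many homogeneous $a_s,b_s\in I$.
Put $n_s=\wt a_s+\wt b_s-\wt x$. Comparing weights, we get
$x\equiv\sum_sz^{n_s}Y(a_s,z)b_s$ modulo $I_{>d}$. Hence, for all
$u,v\in U$,
$$x\otimes(e^{z\partial}u)v\equiv
\sum_sz^{n_s}Y(a_s\otimes u,z)(b_s\otimes v)\pmod{I_{>d}\otimes U}.$$
If $k$ exceeds every $n_s$, then the coefficient of $z^k$ on the right lies
in $C_2(B_U)$. Let $x$ run through a basis of $I_{\leq d}$. We obtain an
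$m\geq1$ such that $I\otimes\mathfrak{c}\subseteq C_2(B_U)$, where
$\mathfrak{c}$ is the ideal of $U$ generated by $\partial^mU$.

The series $\prod_{s=1}^m(e^{z\partial}u_s-u_s)$ is a $U$-linear
combination of series $e^{z\partial}u$. So its coefficient of $z^m$, which
is $(\partial u_1)\cdots(\partial u_m)$, lies in $\mathfrak{c}$. A product
containing at least $m^2$ derivatives has either a factor with at least $m$
of them, or at least $m$ differentiated factors. Therefore
$\fd_{m^2}\subseteq\mathfrak{c}$.
\qed

\begin{theorem}\label{tnil}
Suppose that $U$ is finitely generated as a differential algebra and that
$\dim R_U=\infty$. Then $B_U$ is a finitely generated vertex algebra. The
image of $I\otimes U$ in $R_{B_U}$ is a nilpotent ideal of codimension $1$,
and $\dim R_{B_U}=\infty$.
\end{theorem}

\Proof
Let $t_1,\dots,t_r$ generate $U$. Let $B'\subseteq B_U$ be generated by the
four generators of $W\otimes1$ and the vectors $\omega\otimes t_s$. Put
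$U'=\{u\in U\mid\omega\otimes u\in B'\}$. Since $\omega$ generates the
$W$-module $I$, we have $I\otimes U'\subseteq B'$. The space $U'$ contains
$1$ and the $t_s$. It is stable under $\partial$, because
$\omega\otimes\partial u=\partial(\omega\otimes u)-\partial\omega\otimes u$.
As the central charge is $0$, we have $\omega_{(j)}\omega=0$ for $j\geq2$,
and so
$$(\omega\otimes u)_{(1)}(\omega\otimes v)=2\,\omega\otimes uv.$$
Thus $U'$ is closed under products. Hence $U'=U$ and $B'=B_U$.

For nilpotence, put $J^n=\sum_{i+j\geq n}I_i\otimes\fd_j$, so that
$J^2=I\otimes U$. The formula
$$(a\otimes u)_{(-1)}(b\otimes v)
=\sum_{k\geq0}a_{(k-1)}b\otimes\frac{(\partial^ku)\,v}{k!}$$
shows that $(J^n)_{(-1)}J^{n'}\subseteq J^{n+n'}$. By Lemma \ref{lder},
$J^n\subseteq C_2(B_U)$ for $n\geq d+m^2$. So the image of $I\otimes U$ is
a nilpotent ideal. It has codimension $1$, since
$C_2(B_U)\subseteq I\otimes U$.

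Finally, project $B_U$ onto $W_2\otimes U/\fd_1\cong R_U$. This map is
surjective, and it kills $C_2(B_U)$. Indeed, for $a\in I$ the vector
$(a\otimes u)_{(-2)}(b\otimes v)$ is congruent to $a_{(-2)}b\otimes uv$
modulo $W\otimes\fd_1$, and $a_{(-2)}b$ has only components of weight at
least $3$.
\qed

\section{Examples}
\label{s4}

\begin{example}
The six generators of $\cV$ span its Griess algebra, whose product is
$a\cdot b=a_{(1)}b$. Put $e=\psi\otimes\chi$. From
$K(z,0)=z+\frac16Sz^3+O(z^4)$ we get
$$G_{\psi,\psi}(z,0)=z^{-3}-\tfrac16(S_1+2S_2)z^{-1}+O(1).$$
The non-zero products of basis vectors are therefore
$$T_i\cdot T_i=2T_i,\qquad T_i\cdot S_i=2S_i,\qquad \nu\cdot\nu=2\nu,$$
$$T_1\cdot e=\nu\cdot e=\tfrac12e,\qquad T_2\cdot e=e,\qquad
e\cdot e=\tfrac16(S_1+2S_2)-2\nu.$$
By Theorem \ref{tsimple}, $R_\cV$ is integral over $\C[T_1,T_2,S_1,S_2]$.
By the same theorem and Proposition \ref{pstrong}, it is not finite over
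this ring.
\end{example}

\begin{example}
Let $U=\C[t,\partial t,\partial^2t,\dots]$, with $t$ of weight $1$. Then
$R_U=\C[t]$, so Theorem \ref{tnil} applies. The vertex algebra $B_U$ is
positively graded, has finite-dimensional weight spaces, and is generated
by five vectors. Its associated variety is a point, and it is not
$C_2$-cofinite. As a subalgebra of the strongly finitely generated algebra
$W\otimes U$, it even satisfies the growth bound of Proposition
\ref{pstrong}.
\end{example}

\begin{example}
Let $U=\C[t]$, with $\partial=0$ and $t$ of weight $0$. Again Theorem
\ref{tnil} applies, and $B_U$ is positively graded. This time
$\omega\otimes1$ is a conformal vector, but the weight $2$ space
$\omega\otimes\C[t]$ is infinite-dimensional.
\end{example}

\begin{remark}
Suppose one could prove that $X_V$ is a point for every rational $V$. By
the last two examples, a deduction of Zhu's conjecture from this and from
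finite generation would have to use the conformal vector and the finite
dimension of the weight spaces together, or some further property of $V$
such as simplicity. By Theorem \ref{tsimple}, these three properties do not
suffice for the relative statement \eqref{erel}.
\end{remark}

\section{Appendix: Some facts on $C_2$-algebras and conformal algebras}
\label{sapp}

For any vertex superalgebra $V$, the space $C_2(V)$ contains $a_{(n)}b$ for
all $n\leq-2$. The quotient $R_V$ is a Poisson superalgebra, with product
$a_{(-1)}b$ and bracket $a_{(0)}b$ \cite{zhu}. A set of homogeneous vectors
{\em strongly generates} $V$ if the monomials in their negative modes,
applied to $\one$, span $V$. It {\em freely generates} $V$ if the ordered
monomials with no repeated odd mode form a basis.

\begin{proposition}\label{pstrong}
Let $V$ be a positively graded vertex superalgebra with finite-dimensional
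weight spaces. A set of homogeneous vectors of positive weight strongly
generates $V$ if and only if its image generates $R_V$. If such a set can
be chosen finite, then $\dim V_{\leq n}\leq e^{C\sqrt n}$ for some $C$ and
all $n\geq1$. If it generates $V$ freely, then $R_V$ is the free
supercommutative algebra on it.
\end{proposition}

\Proof
By Li \cite{li2}, $V$ has a filtration, finite on each weight space, whose
associated graded is a supercommutative differential algebra generated by
its degree $0$ part $R_V$. This gives the first statement (see also
\cite{ar}). It also gives a surjection onto the associated graded from the
free differential superalgebra on the strong generators. The bound follows
by counting colored partitions. In the free case the surjection is
bijective, by comparing dimensions in each weight.
\qed

\begin{proposition}\label{pform}
\cite{li1} A vertex operator algebra of CFT type with $V_1=0$ has an
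invariant bilinear form with $(\one,\one)=1$. Distinct weight spaces are
orthogonal, and the radical is an ideal. If $V$ is simple, it is therefore
self-contragredient.
\end{proposition}

\begin{lemma}\label{lcomm}
Let $R$ be a commutative $\C$-algebra of countable dimension. An element
killed by every homomorphism $R\to\C$ is nilpotent. The nilradical is
stable under all derivations of $R$.
\end{lemma}

\Proof
If $r$ is not nilpotent, then $R[1/r]$ has a residue field. This field has
countable dimension over $\C$, so it equals $\C$. If $r^n=0$ and $D$ is a
derivation, then $0=D^n(r^n)\equiv n!\,(Dr)^n$ modulo $r$. So $Dr$ is
nilpotent.
\qed

For Lie conformal superalgebras we refer to \cite{kac}. Suppose that a Lie
conformal algebra $\mathcal{T}$ acts on a Lie conformal superalgebra $\cN$,
and that
\begin{equation}\label{eleib}
a_{(m)}(u_{(n)}v)=u_{(n)}(a_{(m)}v)
+\sum_{j\geq0}\binom mj(a_{(j)}u)_{(m+n-j)}v
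\end{equation}
for $a\in\mathcal{T}$, $u,v\in\cN$ and $m,n\geq0$. Defining $u_{(n)}a$ by
skew-symmetry then makes $\mathcal{T}\oplus\cN$ a Lie conformal
superalgebra $\mathcal{T}\ltimes\cN$.

\begin{proposition}\label{ppbw}
\cite{kac,bk} Let $\cL$ be a Lie conformal superalgebra, and let
$\mathfrak{l}$ be the Lie superalgebra of its modes $a_{(n)}$, $n\in\Z$.
Then $\mathfrak{l}=\mathfrak{l}_-\oplus\mathfrak{l}_+$, where the
subalgebras $\mathfrak{l}_-$ and $\mathfrak{l}_+$ are spanned by the modes
with $n<0$ and $n\geq0$. The map $a\mapsto a_{(-1)}$ is a bijection
$\cL\to\mathfrak{l}_-$. The $\mathfrak{l}$-module $V(\cL)$ induced from the
trivial $\mathfrak{l}_+$-module is a vertex superalgebra generated by
$\cL$. The ordered monomials in a basis of $\mathfrak{l}_-$, with no
repeated odd factor, give a basis of $V(\cL)$.
\end{proposition}

\end{document}
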